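# Projections of all singular hyperplane sections of LG(3,6), and its complete homological projective dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev and Ranestad proved that a nodal hyperplane section of LG(3,6) projects from its node onto a linear section of Gr(2,6). We extend this theorem to every singular point of every hyperplane section, in every characteristic. For all double points we also extend its converse. The Grassmannian is replaced by the projective plane over an even Clifford algebra. The same matrices define a sheaf of Clifford algebras on the whole dual quartic. Over $\mathbb C$ we prove that it is homologically projectively dual to LG(3,6), which completes a duality that Kuznetsov established away from the singular locus of the quartic.

## 1. Introduction

Let $V$ be a six-dimensional symplectic space over an algebraically closed field $k$. The Lagrangian Grassmannian $\Sigma=\mathrm{LG}(3,V)\subset\mathbf P^{13}$ has dimension 6 and degree 16. Its Picard group is generated by $\mathcal O(1)$, so every hyperplane section is integral. Let $\mathbb P$ be the dual projective space.

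Over $\mathbb C$, the dual variety $\Delta\subset\mathbb P$ is an irreducible quartic with a nine-dimensional singular locus. Its smooth points correspond to sections with one node. Its singular points correspond to sections singular along a surface or a threefold [IR].

### Previous results

Iliev and Ranestad [IR] proved the following over $\mathbb C$. *The projection of a nodal hyperplane section of $\Sigma$ from its node is a five-dimensional linear section of $\mathrm{Gr}(2,6)$ containing a four-dimensional quadric. A general such linear section arises in this way.* Kapustka [Ka] gave another proof, and proved analogues for nodal sections of the Mukai varieties of genus 7, 8 and 10.

The map to $\mathrm{Gr}(2,6)$ comes from a rank two sheaf, which [IR] uses to relate linear sections of $\Sigma$ and $\Delta$. The strongest form of this relation that I know is Kuznetsov's [K1]. He showed that $\Delta\setminus\operatorname{Sing}\Delta$, with an Azumaya algebra, is homologically projectively dual to $\Sigma$ over $\mathbb P\setminus\operatorname{Sing}\Delta$. A completion is expected in the introduction of [K1], and [K3] lists this duality as incomplete. It applies to no curve section of $\Sigma$, because every $\mathbf P^4\subset\mathbb P$ meets $\operatorname{Sing}\Delta$.

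We remove the restriction to nodes from both results.

### The projection theorem

The variety $\Sigma$ is the closure of the set of points $(u,X,Y,z)=(1,X,X^\#,\det X)$. Here $X$ is a symmetric $3\times3$ matrix and $X^\#$ is its adjugate. Thus on $\Sigma$,
$$uY=X^\#,\qquad XY=uzI,\qquad Y^\#=zX. \tag{1}$$

Let $p$ be a singular point of a hyperplane section $H$. Choose a point of $\Sigma\setminus H$ whose Lagrangian is transverse to that of $p$. Move $p$ to $(1,0,0,0)$ and the chosen point to $(0,0,0,1)$. Then $H$ has equation
$$z+q(Y)=0,\qquad q(Y)=\sum_{i\le j}q_{ij}Y_{ij}. \tag{2}$$
Regard $q$ also as the quadratic form $\sum_{i\le j}q_{ij}v_iv_j$. It is equivalent to $v_1v_2+v_3^2$, $v_1v_2$, $v_3^2$ or $0$. The local equation of $H$ at $p$ is $q(X^\#)+\det X$. In the first three cases the tangent cone is an integral quadric of rank 6, 4 or 3 respectively, and the first case is the node. If $q=0$, then $p$ is a triple point.

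Let $e_1,e_2,e_3$ be the Clifford generators of $q$, so $e_i^2=q_{ii}$ and $e_ie_j+e_je_i=q_{ij}$ for $i<j$. The even Clifford algebra $Q$ has basis $1,e_2e_3,e_3e_1,e_1e_2$. Reversal of products is an involution $x\mapsto\bar x$, and $t(x)=x+\bar x$ and $n(x)=x\bar x$ are scalars.

Let $J$ be the 15-dimensional space of $3\times3$ matrices $N$ over $Q$ with $N_{ii}\in k$ and $N_{ji}=\overline{N_{ij}}$. For $\{i,j,l\}=\{1,2,3\}$ put
$$(N^\#)_{ii}=N_{jj}N_{ll}-n(N_{jl}),\qquad (N^\#)_{ij}=N_{il}N_{lj}-N_{ll}N_{ij}.$$
The *projective plane over $Q$* is the scheme
$$G_q=\{N^\#=0\}\subset\mathbf P(J)=\mathbf P^{14}.$$
Let $J_2\subset J$ consist of the matrices with zero third column. A *$Q$-line* is a translate of the four-dimensional quadric $G_q\cap\mathbf P(J_2)$ under the action $N\mapsto gN\bar g^{\,t}$ of $\mathrm{GL}_3(Q)$.

**Theorem A.** *Let $k$ have any characteristic. Let $p$ be any singular point of any hyperplane section $H\subset\Sigma$, written as in (2). Let $Z\subset\mathbf P^{11}$ be the closure of the projection of $H$ from $p$.*

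1. *The schemes $G_q$ form a flat family of arithmetically Cohen–Macaulay eightfolds of degree 14. If $q\ne0$, then $G_q$ is integral. If $p$ is a node, then $G_q=\mathrm{Gr}(2,6)$.*
2. *If $q\neq0$, then $Z$ is linearly isomorphic to a scheme-theoretic section of $G_q$ by a $\mathbf P^{11}$. Its homogeneous ideal is generated by the 15 distinct entries of*
$$Y^\#+q(Y)X,\qquad XY+q(X^\#)I. \tag{3}$$
*The projectivized tangent cone at $p$ maps onto a $Q$-line.*
3. *Conversely, if $q\ne0$, the section of $G_q$ by a general $\mathbf P^{11}$ containing a $Q$-line is linearly isomorphic to $Z$.*
4. *If $q=0$, then (3) still defines a five-dimensional linear section of $G_q$. It is the reduced union of $Z$ and a $\mathbf P^5$.*

The theorem of [IR] is the case of a node over $\mathbb C$. For the other double points, $Z$ has no linear embedding in $\mathrm{Gr}(2,6)$, so the Grassmannian has to be replaced (Remark 3).

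### The duality theorem

Now let $k=\mathbb C$. Let $\mathcal U$ be the tautological bundle on $\Sigma$, and put $\mathcal A=\langle\mathcal O,\mathcal U^*\rangle$. We use two theorems of Samokhin [S1, S2], also proved in [K1]:
$$D^b(\Sigma)=\langle\mathcal A,\mathcal A(1),\mathcal A(2),\mathcal A(3)\rangle, \tag{4}$$
$$D^b(H)=\langle\mathcal A(1),\mathcal A(2),\mathcal A(3)\rangle\quad\text{for a smooth hyperplane section }H. \tag{5}$$

For a linear subspace $\mathbf P(L)\subset\mathbb P$, let $\mathcal H_L\subset\Sigma\times\mathbf P(L)$ be the family of hyperplane sections. Let $\mathcal C_L\subset D^b(\mathcal H_L)$ be the right orthogonal to the pullbacks of $\mathcal A(j)\boxtimes D^b(\mathbf P(L))$ for $j=1,2,3$. We omit $L$ when $\mathbf P(L)=\mathbb P$. By definition, $\mathcal C$ is the homological projective dual category of $\Sigma$ [K2].

**Theorem B.** *There are an explicit coherent sheaf $\mathcal R$ of $\mathcal O_\Delta$-algebras and a coherent sheaf $\mathcal F$ on $\mathcal H$ with a right $\mathcal R$-action, with the following properties.*

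1. *$\mathcal R$ is maximal Cohen–Macaulay of rank 4, is Azumaya on the smooth locus of $\Delta$, and has finite global dimension at every point. Thus it is a twisted noncommutative crepant resolution of $\Delta$.*
2. *The functor $\mathcal F\otimes^{\mathbf L}_{\mathcal R}-$ is a $\mathbb P$-linear equivalence $D^b(\Delta,\mathcal R)\simeq\mathcal C$. Thus $(\Delta,\mathcal R)$ is homologically projectively dual to $\Sigma$ over all of $\mathbb P$.*
3. *More generally, $D^b(\Delta_L,\mathcal R_L)\simeq\mathcal C_L$ whenever $\mathbf P(L)\not\subset\Delta$. Here $\Delta_L=\Delta\cap\mathbf P(L)$ and $\mathcal R_L=\mathcal R|_{\Delta_L}$.*

**Corollary C.** *Let $\Sigma_L=\Sigma\cap\mathbf P(L^\perp)$ be any smooth linear section of codimension $r=\dim L$. Then*
$$D^b(\Sigma_L)=\langle D^b(\Delta_L,\mathcal R_L),\mathcal A(1),\dots,\mathcal A(4-r)\rangle\qquad(1\le r\le4),$$
$$D^b(\Delta_L,\mathcal R_L)=\langle D^b(\Sigma_L),E_1,E_2\rangle\qquad(r=5),$$
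*where $E_1,E_2$ are exceptional objects.*

The new cases are the K3 sections whose dual space meets $\operatorname{Sing}\Delta$, and all curve sections. By Mukai [Mu], the latter are exactly the smooth curves of genus 9 with no $g^1_5$.

**Sources of ideas.** The description of $\mathrm{Gr}(2,6)$ as a quaternionic plane is classical; see [LM]. Kuznetsov [K1] uses kernels with two-term presentations, and suggests completing such dualities with a moduli stack. The link between trace rings and Clifford algebras is in [LB]. Resolutions by algebras of covariants are developed in [ŠV].

## 2. Hermitian matrices

For $a,b,N\in J$ put
$$a\times b=(a+b)^\#-a^\#-b^\#,\qquad T(a,b)=\sum_i a_{ii}b_{ii}+\sum_{i<j}t(a_{ij}b_{ji}),$$
$$\nu(N)=N_{11}N_{22}N_{33}-N_{11}n(N_{23})-N_{22}n(N_{31})-N_{33}n(N_{12})+t(N_{12}N_{23}N_{31}).$$

If the conic $q=0$ is smooth, then $Q\cong M_2(k)$ and the involution is the adjugate. Multiplying each block of $N$ on the left by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ identifies $J$ with the alternating $6\times6$ matrices. Then $\nu$ is the Pfaffian, and the coordinates of $N^\#$ are the $4\times4$ Pfaffians up to sign. So $G_q=\mathrm{Gr}(2,6)$, and the $Q$-lines are the sub-Grassmannians $\mathrm{Gr}(2,4)$.

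We use the standard identities of cubic Jordan algebras [Mc]:
$$(a\times b)^\#+a^\#\times b^\#=T(a^\#,b)\,b+T(b^\#,a)\,a, \tag{6}$$
$$(a\times c)\times b=T(a,b)\,c+T(c,b)\,a-abc-cba, \tag{7}$$
$$aa^\#=a^\#a=\nu(a)I,\qquad \nu(a+b)=\nu(a)+T(a^\#,b)+T(a,b^\#)+\nu(b). \tag{8}$$
They hold for every $q$ and $k$. Indeed, they are polynomial identities over $\mathbb Z[q_{ij}]$ that hold when $Q=M_2(\mathbb C)$.

Let $\iota(N)\in M_3(k)$ be the matrix whose rows are the coordinates of $N_{23},N_{31},N_{12}$ in the basis $e_2e_3,e_3e_1,e_1e_2$ of $Q/k$. The kernel of $\iota$ is the space $\mathrm{Sym}_3(k)$ of scalar symmetric matrices. Put
$$\Lambda=\{N\in J:\ \iota(N)\text{ is symmetric}\},\qquad E=(e_ie_j)_{i,j}\in J.$$
Then $\dim\Lambda=12$. Directly from the definitions, $E^\#=0$ and $T(Y,E)=q(Y)$ for $Y\in\mathrm{Sym}_3(k)$.

**Lemma 1.** *The map $(X,Y)\mapsto N=Y+X\times E$ is an isomorphism $\mathrm{Sym}_3(k)^2\to\Lambda$. The coordinates of $N^\#$ span the same space of quadrics as the entries of (3).*

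*Proof.* For $P\in M_3(k)$ put $D(P)=\operatorname{tr}(P)E-PE-EP^t\in J$. Modulo $k$,
$$(X\times E)_{23}\equiv-X_{11}e_2e_3-X_{12}e_3e_1-X_{13}e_1e_2,$$
$$D(P)_{23}\equiv P_{11}e_2e_3+P_{21}e_3e_1+P_{31}e_1e_2.$$
By cyclic symmetry, $\iota(X\times E)=-X$ and $\iota(D(P))=P^t$. The first formula proves the first assertion. The second shows that $D$ is injective and that $J=\mathrm{Sym}_3(k)\oplus D(M_3(k))$.

By (6) and (7),
$$(X\times E)^\#=q(X^\#)E,\qquad (X\times E)\times Y=q(Y)X+D(XY).$$
Since $D(I)=E$, we obtain
$$N^\#=\big(Y^\#+q(Y)X\big)+D\big(XY+q(X^\#)I\big).$$
The direct sum decomposition of $J$ gives the second assertion. ∎

**Lemma 2.** *For every $q$, the ring $R_q=k[J]/(N^\#)$ is Cohen–Macaulay with Hilbert series $(1+6s+6s^2+s^3)/(1-s)^9$. The three linear equations of $\Lambda$ form a regular sequence in $R_q$.*

*Proof.* First let $q=0$. Let $S$ be the scalar part of $N$, and put $A=\iota(N)$. The equations $N^\#=0$ become $S^\#=0$ and $SA=0$. The substitution $S=vv^t$ identifies $k[S]/(S^\#)$ with the even part of $k[v_1,v_2,v_3]$. Hence $R_0$ is the part of even degree in $v$ of
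$$\widetilde R=k[v,A]/(v^tA).$$

By considering $v=0$ and $v\ne0$ separately, we see that $\widetilde R$ has dimension 9. So it is a complete intersection. It is finite over its direct summand $R_0$, which is therefore Cohen–Macaulay.

Give $v$ degree $1/2$. The Hilbert series of $\widetilde R$ is $(1+s^{1/2}+s)^3/(1-s)^9$. Its terms with integer exponents give the stated series for $R_0$.

If $A$ is required to be symmetric, the loci $v=0$ and $v\neq0$ both have dimension 6. So the equations of $\Lambda$ extend to a linear system of parameters $\ell_1,\dots,\ell_9$ of $R_0$. The quotient by this system has length 14.

Now let $q$ be arbitrary, and use the given basis of $Q$ to identify the spaces $J$ for different forms. For $\lambda\ne0$, rescaling the $e_i$ gives an isomorphism $R_{\lambda q}\cong R_q$ preserving $\Lambda$. Semicontinuity gives $\dim(R_q)_d\le\dim(R_0)_d$.

Semicontinuity also bounds $\dim(R_q)_d$ from below by its value for a general form. That value is the Hilbert function of $\mathrm{Gr}(2,6)$, whose Hilbert series is the stated one. So all $R_q$ have this series.

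For general $\lambda$, the ring $R_{\lambda q}/(\ell_1,\dots,\ell_9)$ has length at most 14, which is the multiplicity of $R_{\lambda q}$. Hence $R_{\lambda q}$ is Cohen–Macaulay and the $\ell_i$ form a regular sequence. Transport this to $R_q$. ∎

## 3. Proof of Theorem A

### The projection

Let $I_q\subset k[X,Y]$ be the ideal generated by (3). By Lemmas 1 and 2, it defines $G_q\cap\mathbf P(\Lambda)$, and $k[X,Y]/I_q$ is Cohen–Macaulay of dimension 6 and degree 14.

The projection of $H$ from $p$ is $(u,X,Y,z)\mapsto(X,Y)$. On $H$ we have $z=-q(Y)$ and $uz=-q(X^\#)$. So (1) shows that $I_q$ vanishes on $Z$.

Where $Y\ne0$, the equation $uY=X^\#$ recovers $u$. The projection is therefore birational onto $Z$, and
$$\deg Z=16-\operatorname{mult}_pH.$$

If $q\ne0$, this degree is 14. Since $I_q$ is unmixed of the same dimension and degree, it is the prime ideal of $Z$. A graded ring is a domain if its quotient by a regular sequence of linear forms is a domain. Hence $G_q$ is integral.

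If $q=0$, then $\deg Z=13$, and $I_0$ also vanishes on $\{Y=0\}\cong\mathbf P^5$. The same comparison of degrees shows that $I_0$ is the ideal of the reduced union.

Flatness follows from the constancy of the Hilbert function. This proves parts (1), (2) and (4), except for the assertion about the tangent cone.

### The $Q$-line

Assume $q\neq0$. Every matrix $y\bar y^{\,t}$ with $y\in Q^3$ satisfies $N^\#=0$. Conversely, a solution with $N_{33}=1$ equals $y\bar y^{\,t}$, where $y$ is its third column. Since $G_q$ is integral, such matrices are dense in it. Thus $\mathrm{GL}_3(Q)$ preserves $G_q$.

After a change of basis we may assume $q_{33}=1$. Put
$$a=e_1e_3,\qquad b=e_2e_3,\qquad x=(a,b,1)^t.$$
Then $E=x\bar x^{\,t}$. Both $1,a,b,ab$ and $1,a,b,ba$ are bases of $Q$.

We claim that $(X\times E)x=0$. With $n_j=n(x_j)$ and $\{i,j,l\}=\{1,2,3\}$,
$$(X\times E)_{ii}x_i=\big(X_{jj}n_l+X_{ll}n_j-X_{jl}\,t(x_j\bar x_l)\big)x_i,$$
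$$(X\times E)_{ij}x_j=X_{il}n_jx_l+X_{jl}x_i\bar x_lx_j-X_{ll}n_jx_i-X_{ij}n_lx_j.$$
Add the first line, the second line, and the second line with $j,l$ exchanged. The sum is zero because $t(x_j\bar x_l)=t(\bar x_lx_j)$. This proves the claim.

Let $g$ be the identity matrix with its third row replaced by $\bar x^{\,t}$. For $N=Y+X\times E$, the third column of $gN\bar g^{\,t}$ is
$$gYx=\big(Y_{11}a+Y_{12}b+Y_{13},\ \ Y_{12}a+Y_{22}b+Y_{23},\ \ q(Y)\big)^t. \tag{9}$$
So $g$ carries the six-dimensional space $\{Y=0\}$ onto $J_2$. It therefore carries the projectivized tangent cone $\{Y=0,\ q(X^\#)=0\}$ onto the standard $Q$-line. This completes part (2).

### The converse

For a five-dimensional $k$-subspace $W\subset Q^2$ put
$$\Lambda_W=\{N\in J:(N_{13},N_{23})\in W\}.$$
By (9), $g$ carries $\Lambda$ onto $\Lambda_{W_0}$, where
$$W_0=\langle(1,0),(a,0),(0,1),(0,b),(b,a)\rangle.$$

Let $\Lambda'\supset J_2$ be a twelve-dimensional subspace on which $N_{33}$ is not identically zero. It contains a matrix with third column $(w,1)$ for some $w\in Q^2$. The element $\left(\begin{smallmatrix}I&-w\\0&1\end{smallmatrix}\right)$ carries $\Lambda'$ to $\Lambda_W$, where $W=(\Lambda'\cap\{N_{33}=0\})/J_2$. For $h\in\mathrm{GL}_2(Q)$, the element $\operatorname{diag}(h,1)$ carries $\Lambda_W$ to $\Lambda_{hW}$.

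It therefore suffices to show that the $\mathrm{GL}_2(Q)$-orbit of $W_0$ is dense in $\mathrm{Gr}(5,8)$. The group has dimension 16 and the Grassmannian has dimension 15. We show that the stabilizer of $W_0$ consists of scalars.

Suppose $hW_0=W_0$, and let $w$ be the first column of $h$. Then $w$ and $wa$ lie in $W_0$. Write
$$w=(\alpha+\beta a+\gamma b,\ \delta+\gamma a+\eta b).$$
Since $a^2\in\langle1,a\rangle$, the coefficients of $ba$ in $wa$ give $\gamma=\eta=0$. The condition $wa\in W_0$ then gives $\delta=0$. So the first column of $h$ is $(\alpha+\beta a,0)$. By symmetry, the second is $(0,\alpha'+\beta'b)$. Finally,
$$h(b,a)=(\alpha b+\beta ab,\ \alpha'a+\beta'ba)\in W_0$$
forces $\beta=\beta'=0$ and $\alpha=\alpha'$. This proves part (3). ∎

**Remark 3.** Every integral four-dimensional quadric in $\mathrm{Gr}(2,6)$ is smooth. Indeed, $\mathrm{Gr}(2,6)$ contains no $\mathbf P^5$. So a general point $\xi$ of the span of the quadric is a bivector of rank 4, supported on a four-dimensional space $V_4$. Every expression of $\xi$ as a sum of two decomposable bivectors lies in $\bigwedge^2V_4$. Secant lines through $\xi$ then show that the quadric is $\mathrm{Gr}(2,V_4)$.

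If $p$ is a double point but not a node, $Z$ contains a singular integral four-dimensional quadric. It therefore has no linear embedding in $\mathrm{Gr}(2,6)$.

## 4. The Clifford algebra on the dual quartic

From now on $k=\mathbb C$. In Theorem A the section has affine equation $\nu(X+E)=0$, and its projection is $X\mapsto(X+E)^\#$. We now let the matrix $E$ vary.

Let $B$ be a two-dimensional symplectic space. Then $V\otimes B$ is an orthogonal space. For $o\in\Sigma$, with Lagrangian $U_o$, the subspace $U_o\otimes B$ is maximal isotropic. Let $S_o$ be the variety of maximal isotropic subspaces transverse to it, and put $S=\bigcup_oS_o$. This is an open subset of the 15-dimensional spinor variety. Let $\mathcal K$ be its tautological bundle. On $\Sigma\times S$ we have a map of rank six bundles
$$\varphi:\mathcal K\to(V/\mathcal U)\otimes B=\mathcal U^*\otimes B.$$

Fix $o$ and choose symplectic coordinates $V=\mathbb C^3\oplus\mathbb C^3$ with $U_o=0\oplus\mathbb C^3$. The open set $\Sigma_o$ of Lagrangians transverse to $U_o$ consists of the graphs of symmetric matrices $X$. The points of $S_o$ are the subspaces
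$$K_M=\{(x,-Mx):x\in B^3\},$$
where $M$ is a Hermitian $3\times3$ matrix over $\operatorname{End}B$. In these coordinates $\varphi=X+M$. By (8), $\det\varphi$ is the square of the linear form
$$h_M=z+T(Y,M)+T(X,M^\#)+\nu(M)u.$$

The hyperplane $h_M=0$ thus depends only on $K_M$, and not on $o$ or on the coordinates. We obtain an $\mathrm{SL}(B)$-invariant morphism $\pi:S\to\mathbb P$. Let $\mathbb P_o$ be the affine space of hyperplanes not containing $o$. These spaces cover $\mathbb P$, and $\pi^{-1}(\mathbb P_o)=S_o$.

Define
$$\mathcal R=(\pi_*\mathcal O_S\otimes\operatorname{End}B)^{\mathrm{SL}(B)},\qquad \mathcal R'=(\pi_*\mathcal K\otimes B^*)^{\mathrm{SL}(B)}\subset V\otimes\mathcal R.$$
Over $\mathbb P_o$, the entries of $M$ are sections of $\mathcal R$, and
$$\mathcal R'=\{(x,-Mx):x\in\mathcal R^3\}. \tag{10}$$
In particular, $\mathcal R'$ is a locally free right $\mathcal R$-module.

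**Lemma 4.** *The algebra $\mathcal R(\mathbb P_o)$ is generated by the entries of $M$. The sheaf $\mathcal R$ is a maximal Cohen–Macaulay $\mathcal O_\Delta$-module of rank 4, and is Azumaya on the smooth locus of $\Delta$.*

*Proof.* Each hyperplane in $\mathbb P_o$ has a unique equation on $\Sigma_o$ of the form
$$\det(X+X_0)+\operatorname{tr}\big(\Gamma(X+X_0)\big)+2\tau,$$
with $X_0$ and $\Gamma$ symmetric. So $(X_0,\Gamma,\tau)$ are coordinates on $\mathbb P_o$.

Let $a_1,a_2,a_3$ be the traceless parts of $M_{23},M_{31},M_{12}$. Expanding $\nu(X+M)$ by (8) gives the coordinates of $\pi(K_M)$. The matrix $X_0$ is the scalar part of $M$, and
$$2\Gamma_{ij}=a_ia_j+a_ja_i,\qquad 2\tau=a_1a_2a_3-a_3a_2a_1. \tag{11}$$

By the first fundamental theorem [Pr], conjugation-equivariant polynomial maps from tuples of matrices to matrices are generated by the coordinate matrices and the traces of words in them. For a word $w$ in the $a_i$, the trace is $w+\bar w$, and $\bar w$ is the reversed word up to sign. So $\mathcal R(\mathbb P_o)$ is generated by the entries of $X_0$ and the $a_i$. These are linear combinations of entries of $M$, which proves the first assertion.

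Let $\mathrm{Cl}(\Gamma)$ be the Clifford algebra over $\mathbb C[X_0,\Gamma]$ defined by the first relations in (11). It is free of rank 8, and it surjects onto $\mathcal R(\mathbb P_o)$. Where $\det\Gamma\neq0$, its fibre is $M_2(\mathbb C)\times M_2(\mathbb C)$, and the $a_i$ are traceless in both factors. An element of the kernel therefore vanishes in all these fibres, so it is zero. Hence
$$\mathcal R(\mathbb P_o)=\mathrm{Cl}(\Gamma).$$

In this algebra $\tau$ is the antisymmetrized product of the $a_i$. Passing to an orthogonal basis gives $\tau^2+\det\Gamma=0$. This irreducible hypersurface is $\Delta\cap\mathbb P_o$, because at its general point the hyperplane section is singular at $X=-X_0-\tau\Gamma^{-1}$. Its coordinate ring is free of rank 2 over $\mathbb C[X_0,\Gamma]$. So $\mathcal R$ is maximal Cohen–Macaulay of rank 4 on $\Delta$.

At a smooth point of $\Delta$ we have $\operatorname{rank}\Gamma\ge2$. Choose orthogonal generators with $a_1,a_2$ invertible. In the fibre of $\mathcal R$, the product $a_1a_2a_3$ is a scalar. So the fibre is generated by $a_1,a_2$ and is isomorphic to $M_2(\mathbb C)$. ∎

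Let $i:\mathcal H\to\Sigma\times\mathbb P$ be the inclusion and $f:\mathcal H\to\mathbb P$ the projection, which is flat. The inclusion $\mathcal R'\subset V\otimes\mathcal R$ induces a map $\mathcal O\boxtimes\mathcal R'\to\mathcal U^*\boxtimes\mathcal R$ of right $\mathcal R$-modules.

The sets $\Sigma_o\times\mathbb P_o$ cover $\Sigma\times\mathbb P$. On each of them this map is left multiplication by $X+M$. Its product with $(X+M)^\#$, in either order, is the equation of $\mathcal H$. That equation is a nonzerodivisor on $\mathcal R[X]$, since its leading form in $X$ is $\det X$. We obtain an exact sequence that defines $\mathcal F$:
$$0\to\mathcal O\boxtimes\mathcal R'\to\mathcal U^*\boxtimes\mathcal R\to i_*\mathcal F\to0. \tag{12}$$

## 5. Proof of Theorem B

All functors in this section are derived. Put $\mathcal A_j=\mathcal A(j)\boxtimes D^b(\mathbb P)$. By (4) and [K2] (see also [K3, §2.2]), there are $\mathbb P$-linear semiorthogonal decompositions
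$$D^b(\Sigma\times\mathbb P)=\langle\mathcal A_0,\mathcal A_1,\mathcal A_2,\mathcal A_3\rangle,\qquad D^b(\mathcal H)=\langle\mathcal C,i^*\mathcal A_1,i^*\mathcal A_2,i^*\mathcal A_3\rangle. \tag{13}$$
By adjunction, $F\in\mathcal C$ if and only if $i_*F\in\mathcal A_0$. In particular, $\mathcal F\in\mathcal C$.

Let $\mathcal P$ be the component in $\mathcal C$ of the bundle $\mathcal U^*|_{\mathcal H}$. The main step is to prove $\mathcal P\cong\mathcal F$.

### Natural operators

For $F\in\mathcal C$ put $F_1=f_*(F\otimes\mathcal U)$ and $F_2=f_*F$. The surjection $V\otimes\mathcal O\to\mathcal U^*$ gives a natural map $\mu:V\otimes F_1\to F_2$.

**Lemma 5.** *If $F_1=0$, then $F=0$. Over $\mathbb P_o$, the map $\mu$ restricts to an isomorphism $U_o\otimes F_1\to F_2$.*

*Proof.* Since $i_*F\in\mathcal A_0$, evaluation gives a triangle
$$\mathcal O\boxtimes F'\to\mathcal U^*\boxtimes F_1\to i_*F$$
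for some $F'\in D^b(\mathbb P)$. If $F_1=0$, then $\Sigma\times\operatorname{Supp}F'\subset\mathcal H$. This forces $F'=0$, and so $F=0$.

In general, pushing forward gives a triangle $F'\to V\otimes F_1\xrightarrow{\mu}F_2$. Now restrict the first triangle to $\{o\}\times\mathbb P_o$, which misses $\mathcal H$. This shows that the composite
$$F'\to V\otimes F_1\to(V/U_o)\otimes F_1$$
is an isomorphism over $\mathbb P_o$. Hence $V\otimes F_1=F'\oplus(U_o\otimes F_1)$ there, and the second assertion follows. ∎

Restrict $\mu$ to the first summand of $V=\mathbb C^3\oplus U_o$, and compose with the inverse of the isomorphism in Lemma 5. Over $\mathbb P_o$ this gives a $3\times3$ matrix of endomorphisms of $F_1$, natural in $F\in\mathcal C$.

By (12), we have $\mathcal F_1=\mathcal R$ and $\mathcal F_2=(V\otimes\mathcal R)/\mathcal R'$. By (10), the nine endomorphisms of $\mathcal F_1$ are the left multiplications by the entries of $M$.

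### A presentation of $\mathcal P_1$

**Lemma 6.** *The complex $\mathcal P_1$ is the cone of a morphism of vector bundles on $\mathbb P$,*
$$\mathcal O(-4)\oplus\mathcal O(-3)^{6}\longrightarrow\mathcal O\oplus\mathcal O(-1)^{6}. \tag{14}$$

*Proof.* For $N\in D^b(\Sigma)$ and $0\le j\le3$, let $N^{(j)}$ be its component in $\mathcal A(j)$. Define exact functors
$$m_j(N)=\mathrm{RHom}(\mathcal U^*(j),N^{(j)}),\qquad m=(m_0,m_1,m_2,m_3).$$
For $0\le l\le3$ we have
$$m_j(\mathcal O(l))=0,\qquad m_j(\mathcal U^*(l))=\delta_{jl}\,\mathbb C,\qquad m_j(\mathcal U(l))=\delta_{jl}\,\mathbb C[-1].$$
The last formula follows from $0\to\mathcal U\to V\otimes\mathcal O\to\mathcal U^*\to0$.

Since $\bigwedge^2\mathcal U=\mathcal U^*(-1)$, the same sequence gives an exact Koszul complex and its twisted dual:
$$0\to\mathcal U^*(-1)\to V\otimes\mathcal U\to S^2V\otimes\mathcal O\to S^2\mathcal U^*\to0, \tag{15}$$
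$$0\to(S^2\mathcal U)(2)\to S^2V\otimes\mathcal O(2)\to V\otimes\mathcal U^*(2)\to\mathcal U(3)\to0. \tag{16}$$
The filtration of $\bigwedge^3V\otimes\mathcal O$ by exterior powers of $\mathcal U$ induces a filtration of $H^0(\mathcal O(1))^*\otimes\mathcal O(1)$. Its successive quotients, starting with the subbundle, are
$$\mathcal O,\qquad S^2\mathcal U^*,\qquad(S^2\mathcal U)(2),\qquad\mathcal O(2). \tag{17}$$
They correspond to the coordinates $u,X,Y,z$. Applying $m$ to (16), (17) and (15) in turn gives
$$\begin{aligned}
m\big((S^2\mathcal U)(2)\big)&=(0,\ 0,\ \mathbb C^6[-1],\ \mathbb C[-3]),\\
m(S^2\mathcal U^*)&=(0,\ 0,\ \mathbb C^6[-2],\ \mathbb C[-4]),\\
m(\mathcal U^*(-1))&=(\mathbb C^6[-1],\ 0,\ \mathbb C^6[-4],\ \mathbb C[-6]).
\end{aligned}$$

Using (13) and relative Hom over $\mathbb P$, define in the same way $\mathbb P$-linear functors $m_j:D^b(\Sigma\times\mathbb P)\to D^b(\mathbb P)$. Put $\rho_j=m_ji_*$. For every $N$ on $\Sigma\times\mathbb P$ there is a triangle
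$$N(-1,-1)\to N\to i_*i^*N. \tag{18}$$
Take $N=\mathcal U^*\boxtimes\mathcal O$. Extensions of line bundles on $\mathbb P$ split, so the objects $\rho_j(\mathcal U^*|_{\mathcal H})$ for $j=0,1,2,3$ are
$$\mathcal O\oplus\mathcal O(-1)^6,\qquad0,\qquad\mathcal O(-1)^6[-3],\qquad\mathcal O(-1)[-5]. \tag{19}$$

Let $\mathcal P,i^*N_1,i^*N_2,i^*N_3$ be the components of $\mathcal U^*|_{\mathcal H}$ in (13), with $N_j\in\mathcal A_j$. Put $T_0=\mathcal P_1$, $T_j=m_j(N_j)$ for $1\le j\le3$, and $T_4=0$.

We have $\rho_0(\mathcal P)=T_0$, and $\rho_j(\mathcal P)=0$ for $j>0$. Since $N_j(-1,-1)\in\mathcal A_{j-1}$, the triangle (18) gives
$$\rho_j(i^*N_j)=T_j,\qquad\rho_{j-1}(i^*N_j)=T_j(-1)[1],$$
and all other $\rho_l(i^*N_j)$ vanish. Applying $\rho_j$ to the filtration of $\mathcal U^*|_{\mathcal H}$ by its components therefore gives triangles
$$T_{j+1}(-1)[1]\to\rho_j(\mathcal U^*|_{\mathcal H})\to T_j\qquad(0\le j\le3).$$
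From (19) we obtain successively
$$T_3=\mathcal O(-1)[-5],\qquad T_2=\big(\mathcal O(-1)^6\oplus\mathcal O(-2)\big)[-3],\qquad T_1=\big(\mathcal O(-2)^6\oplus\mathcal O(-3)\big)[-1].$$
The triangle for $j=0$ is the assertion. ∎

### Identification of the kernel

By (12), the section $1$ of $\mathcal R$ gives a map $\mathcal U^*|_{\mathcal H}\to\mathcal F$. Since $\mathcal F\in\mathcal C$, it factors through a map $\theta:\mathcal P\to\mathcal F$.

**Proposition 7.** *The map $\theta$ is an isomorphism.*

*Proof.* By base change, the restriction of $\mathcal P$ to a smooth fibre of $f$ is right orthogonal to $\mathcal A(1),\mathcal A(2),\mathcal A(3)$. By (5) it is zero. So (14) is generically an isomorphism, and hence injective.

Thus $\mathcal P_1$ is a torsion sheaf of projective dimension one, so it is pure of dimension 12. Its support cycle has the degree of the determinant of (14), which is $4+18-6=16$.

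The image of $\theta_1:\mathcal P_1\to\mathcal F_1=\mathcal R$ contains $1$ by construction. Over each $\mathbb P_o$, the map $\theta_1$ commutes with the nine natural endomorphisms defined after Lemma 5. Its image is therefore stable under left multiplication by the entries of $M$. By Lemma 4, $\theta_1$ is surjective.

The support cycle of $\mathcal R$ is $4\Delta$, which also has degree 16. So $\ker\theta_1$ has dimension less than 12, and purity forces it to vanish. Now apply Lemma 5 to the cone of $\theta$. ∎

### The equivalence

Let $\mathbf P(L)\not\subset\Delta$. We keep the letters $i$ and $f$ for the maps over $\mathbf P(L)$.

The intersection $\Delta_L$ has the expected dimension, and $\mathcal R,\mathcal R'$ are maximal Cohen–Macaulay on $\Delta$. Their derived restrictions to $\mathbf P(L)$ are therefore sheaves. The first map of (12) remains injective after restriction, by the same argument as before. So the derived restriction $\mathcal F_L$ of $\mathcal F$ is a sheaf, with the restricted presentation (12).

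By Proposition 7, the cone of $\mathcal U^*|_{\mathcal H_L}\to\mathcal F_L$ lies in the subcategory generated by the pullbacks of $\mathcal A(j)\boxtimes D^b(\mathbf P(L))$, $j=1,2,3$. Consequently,
$$f_*\mathcal Hom(\mathcal F_L,F)\cong f_*(F\otimes\mathcal U)=F_1\qquad\text{for }F\in\mathcal C_L. \tag{20}$$

For a complex $N$ of left $\mathcal R_L$-modules put
$$\Phi(N)=\mathcal F_L\otimes_{f^{-1}\mathcal R_L}f^{-1}N.$$
Its right adjoint is $\Psi(F)=f_*\mathcal Hom(\mathcal F_L,F)$. By (12) there is a triangle
$$\mathcal O\boxtimes(\mathcal R'_L\otimes_{\mathcal R_L}N)\to\mathcal U^*\boxtimes N\to i_*\Phi(N). \tag{21}$$
Since $\mathcal R'_L$ is locally free over $\mathcal R_L$, this shows that $\Phi$ maps $D^b(\Delta_L,\mathcal R_L)$ into $\mathcal C_L$. By (20), $\Psi$ maps $\mathcal C_L$ into $D^b(\Delta_L,\mathcal R_L)$.

Under (20), the unit $N\to\Psi\Phi(N)$ is the map $N\to\Phi(N)_1$ induced by the second arrow of (21). It is an isomorphism, because $\mathrm{RHom}(\mathcal U^*,\mathcal O)=0$ and $\mathrm{RHom}(\mathcal U^*,\mathcal U^*)=\mathbb C$. So $\Phi$ is fully faithful.

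For $F\in\mathcal C_L$, the cone $C$ of the counit $\Phi\Psi(F)\to F$ then satisfies $\Psi(C)=0$. By (20), $C_1=0$. The support argument of Lemma 5 applies over $\mathbf P(L)$ and gives $C=0$. Hence $\Phi$ is an equivalence, and it is $\mathbf P(L)$-linear by construction. This proves parts (2) and (3) of Theorem B.

For part (1), Lemma 4 leaves only the global dimension. Let $N,N'$ be simple $\mathcal R$-modules supported at a closed point. By (21), $\Phi(N)$ and $\Phi(N')$ have cohomology only in degrees $-1$ and $0$. The variety $\mathcal H$ is a $\mathbf P^{12}$-bundle over $\Sigma$, so it is smooth and projective of dimension 18. Therefore
$$\operatorname{Ext}^j_{\mathcal R}(N,N')=\operatorname{Ext}^j_{\mathcal H}(\Phi N,\Phi N')=0\qquad\text{for }j>19.$$
Thus every stalk of $\mathcal R$ has finite global dimension. ∎

### Proof of Corollary C

We use the main theorem of homological projective duality [K2], in the categorical form given in [Th, §4.2]. For the decomposition (4) and a smooth base locus $\Sigma_L$ of codimension $r=\dim L$, it states that:

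- if $r\le4$, then $D^b(\Sigma_L)=\langle\mathcal C_L,\mathcal A(1),\dots,\mathcal A(4-r)\rangle$;
- if $r=5$, then $\mathcal C_L=\langle D^b(\Sigma_L),\mathcal A'\rangle$ with $\mathcal A'\simeq\mathcal A$.

A general member of $\mathbf P(L)$ is smooth away from $\Sigma_L$ by Bertini's theorem. It is smooth along $\Sigma_L$ because $\Sigma_L$ is a smooth complete intersection. Hence $\mathbf P(L)\not\subset\Delta$, and Theorem B(3) identifies $\mathcal C_L$ with $D^b(\Delta_L,\mathcal R_L)$. ∎

## References

- [IR] A. Iliev, K. Ranestad, *Geometry of the Lagrangian Grassmannian LG(3,6) with applications to Brill–Noether loci*, Michigan Math. J. 53 (2005); arXiv:math/0209169.
- [Ka] M. Kapustka, *Projections of Mukai varieties*, Math. Scand. 123 (2018); arXiv:1005.5557.
- [K1] A. Kuznetsov, *Hyperplane sections and derived categories*, Izv. Math. 70 (2006); arXiv:math/0503700.
- [K2] A. Kuznetsov, *Homological projective duality*, Publ. Math. IHÉS 105 (2007).
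- [K3] A. Kuznetsov, *Semiorthogonal decompositions in algebraic geometry*, Proc. ICM 2014; arXiv:1404.3143.
- [LM] J. M. Landsberg, L. Manivel, *The projective geometry of Freudenthal's magic square*, J. Algebra 239 (2001).
- [LB] L. Le Bruyn, *Trace rings of generic 2 by 2 matrices*, Mem. Amer. Math. Soc., no. 363 (1987).
- [Mc] K. McCrimmon, *The Freudenthal–Springer–Tits constructions of exceptional Jordan algebras*, Trans. Amer. Math. Soc. 139 (1969).
- [Mu] S. Mukai, *Curves and symmetric spaces, II*, Ann. of Math. 172 (2010).
- [Pr] C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. 19 (1976).
- [S1] A. Samokhin, *The derived category of coherent sheaves on $LG_3^{\mathbb C}$*, Russian Math. Surveys 56 (2001).
- [S2] A. Samokhin, *On the derived category of coherent sheaves on a 5-dimensional Fano variety*, C. R. Math. Acad. Sci. Paris 340 (2005).
- [ŠV] Š. Špenko, M. Van den Bergh, *Non-commutative resolutions of quotient singularities for reductive groups*, Invent. Math. 210 (2017).
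- [Th] R. P. Thomas, *Notes on homological projective duality*, Proc. Sympos. Pure Math. 97.1 (2018); arXiv:1512.08985.
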